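# Separating correlation among samples from correlation among variables: the sharp boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a matrix-variate normal data matrix, correlation among the $p$ variables can imitate correlation among the $n$ samples. We determine exactly when the two can be separated if the covariance $\Sigma$ of the variables is unknown and has at most $s$ nonzero correlations per row. For $s\to\infty$, $s=o(n\log n)$ and $s=p^{o(1)}$, the minimax boundary for detecting dependence among samples, in squared Frobenius norm, is $\frac{\pi}{2}\frac{ns}{p\log s}$. We also estimate $\|\Sigma\|_F^2$ from correlated samples with no upper restriction on $p$, which solves a problem posed by Chen and Liu. For a correlation matrix in ultra high dimension, the minimax error for $\|\Sigma\|_F^2/p$ is $\frac{\pi}{4}\frac{s}{n\log s}$, and consistent estimation is possible if and only if $s=o(n\log n)$. The proofs rest on a comparison of Gaussian mixtures over hidden sparse graphs and on a sharp Bernstein inequality in Fock space.

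## 1. Introduction

Most methods for high-dimensional data treat the samples as independent. This assumption is hard to check when the variables are correlated as well. Consider $p$ variables measured on $n+1$ samples, with
$$\mathbf X\sim N(\boldsymbol\mu\mathbf 1',\ \Sigma\otimes\Psi_0).$$
Here $\Sigma=(\sigma_{kl})$ is the covariance of the variables, with correlations $\rho_{kl}$, and $\Psi_0$ is the correlation matrix of the samples. All three parameters are unknown, and we wish to test $H_0:\Psi_0=I$.

To remove the mean, let $H$ be an $(n+1)\times n$ matrix with orthonormal columns orthogonal to $\mathbf 1$. The rows $x_1,\dots,x_p\in\mathbb R^n$ of $\mathbf XH$ satisfy $\mathrm{Cov}(x_k,x_l)=\sigma_{kl}\Psi$, where $\Psi=H'\Psi_0H$. We measure the two kinds of correlation by
$$d(\Psi)^2=\Big\|\frac{n\Psi}{\operatorname{tr}\Psi}-I\Big\|_F^2,\qquad A_p=\frac{p\|\Sigma\|_F^2}{(\operatorname{tr}\Sigma)^2}.$$
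The quantity $1+d(\Psi)^2/n$ is the factor by which dependence among samples inflates the null variance of a correlation coefficient. It is therefore $d(\Psi)$ that matters for subsequent inference.

Efron (2009, Theorem 1) identified the main obstacle. After standardization, the row correlations and the column correlations of any matrix have the same empirical mean and variance. The natural estimate of $d(\Psi)$ can thus always be attributed to $A_p$. Hoff (2016) showed that invariant tests are powerless when $\Sigma$ is unrestricted and the variables outnumber the samples. Muralidharan (2010) and Pan, Gao and Yang (2014) proposed tests under further assumptions.

Chen and Liu (2018) assumed that $\Sigma$ is sparse and obtained a rate-optimal test against alternatives in which some entry of $\Psi_0$ is at least of order $\sqrt{\log n/p}$. Their test estimates $A_p$ by thresholding, following Fan, Rigollet and Wang (2015), and so requires $\log p$ to be much smaller than $n$. They asked for an estimator that is consistent under both hypotheses without this restriction. Their work also leaves open how much dependence can be detected when it is spread over many pairs of samples, which is the situation in Efron's theorem.

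This paper answers both questions. Let $s$ bound the number of nonzero correlations in each row of $\Sigma$.

1. The detection boundary is $d(\Psi)^2=\frac\pi2\frac{ns}{p\log s}$, including the constant (Theorem 2.3). For known $\Sigma$ the boundary has order $n/p$ (Cai and Ma, 2013), so not knowing $\Sigma$ costs a factor of order $s/\log s$.
2. The functional $A_p$ can be estimated however large $p$ is and whatever $\Psi$ is. We find the exact minimax error under sparsity and the minimax rate under weak sparsity (Theorem 3.1). This holds even when $\log p\gg n$, where no individual correlation can be located.
3. Sparsity separates the two kinds of correlation exactly up to $s\asymp n\log n$. Beyond that point it is of no help.

The reason separation is possible is that Efron's identity involves only second moments. Dependence among samples widens the distribution of all $p^2$ sample correlations slightly, whereas a sparse $\Sigma$ shifts at most $ps$ of them. This resembles estimation of an empirical null variance. In that problem a logarithmic gain from Fourier methods is known: see Jin and Cai (2007), Cai and Jin (2010), Comminges et al. (2021), Kotekal and Gao (2024) and, for correlated noise, Wang, Yang and Tsybakov (2024).

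Those results do not transfer to our problem, because the $p^2$ sample correlations are functions of only $np$ numbers. A lower bound must match the law of the whole matrix under two mixtures, each of which is far from the model with independent entries. We achieve this by an interpolation over hidden random graphs. The duality between approximation and moment matching that we use goes back to Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). Polyanskiy and Wu (2019) combine it with complex analysis.

We write $\|\cdot\|$ for the spectral norm of a matrix, $D^\circ$ for the traceless part of $D$, and $W=\sum_kx_kx_k'$. The symbol $\mathbb E_\rho$ denotes expectation when the coordinates of $(x,y)\in\mathbb R^n\times\mathbb R^n$ are independent standard normal pairs with correlation $\rho$. The constants $c,C>0$ may change from line to line and do not depend on $n,p,s$. Stochastic bounds are uniform over the parameter classes.

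Section 2 treats the test and Section 3 the estimation of $A_p$. Section 4 is a discussion. All proofs are in the Appendix.

## 2. Sample independence test

Fix $\kappa>1$. We use three conditions.

**(C1)** The eigenvalues of $\Sigma$ lie in $[\kappa^{-1},\kappa]$.

**(C2)** Each row of $\Sigma$ has at most $s$ nonzero off-diagonal entries.

**(C3)** $s\to\infty$, $s=o(n\log n)$ and $\log s=o(\log p)$.

Let $\mathcal S(s)$ be the class defined by (C1) and (C2). Condition (C3) allows $p$ to be smaller than $n$, comparable to $n$, or arbitrarily large.

### 2.1. Construction of the test statistic

We seek a function of the sample correlation whose mean stays in $[0,2]$ for every $\rho$ and is as sharply curved as possible at $\rho=0$. Its null standard deviation must be $o(s)$.

Let $\mathcal F$ be the Fock space of entire functions $g(\theta)=\sum c_j\theta^j$ with $\|g\|_{\mathcal F}^2=\sum j!\,|c_j|^2<\infty$. For $Z\sim N(0,1)$, Hermite expansion shows that $g(\theta)=\mathbb EK(\theta+Z)$ satisfies $\|g\|^2_{\mathcal F}=\mathbb EK(Z)^2$.

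**Lemma 2.1.** *For every $\eta\in(0,1)$ there is a finite real combination $K_*$ of functions $e^{-bz^2}$, $b>0$, such that $g(\theta)=\mathbb EK_*(\theta+Z)$ satisfies $g(0)=1$, $|g(\theta)|<1$ for real $\theta\ne0$, and*
$$-g''(0)\ge(8/\pi-\eta)\log(4\|g\|_{\mathcal F}).$$

Fix such a $K_*$. Put $m=\lfloor\log s/\log(4\|g\|_{\mathcal F})\rfloor$ and $\ell=\lfloor(n-2)/m\rfloor$. Take $m$ disjoint blocks of size $\ell$ among the first $n-2$ coordinates. For $x,y\in\mathbb R^n$, let $\zeta_i$ be $\sqrt\ell$ times the cosine of the angle between their $i$th blocks, and let $w_i=K_*(\zeta_i)/\mathbb E_0K_*(\zeta_1)$.

Let $T_m(u)=\sum_jt_ju^j$ be the Chebyshev polynomial. For $\iota\in\{0,2\}$, define
$$\tilde h_\iota(x,y)=(x_{n-1}y_n)^\iota\Big(1-\sum_{j=0}^mt_jw_1\cdots w_j\Big),\qquad h_\iota(x,y)=\int\tilde h_\iota(Ox,Oy)\,dO,$$
where $dO$ is Haar measure on the orthogonal group. Then
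$$h_\iota(x,y)=(|x||y|/n)^\iota K_\iota(\sqrt n\,r),\qquad r=\frac{x'y}{|x||y|},$$
for an even function $K_\iota$.

**Proposition 2.2.** *Let $s\to\infty$ with $s\le n^2$. For large $n$ the following hold.*

*(a) The function $f(\rho)=\mathbb E_\rho h_\iota$ does not depend on $\iota$, and*
$$0\le f(\rho)\le\min(2,\,Cn\rho^2\log s),\qquad (8/\pi-2\eta)\,n\log s\le f''(0)\le Cn\log s.$$

*(b) $\mathbb E_0\|\nabla_x\nabla_yh_\iota\|_F^2\le s^{2-2c}$. For every $\rho$, $\mathbb E_\rho\big(|\nabla_xh_\iota|^2+\|\nabla_x\nabla_yh_\iota\|_F^2\big)\le s^C$.*

*(c) On $|x|=|y|=\sqrt n$, the function $h_\iota$ and its directional derivatives of any fixed order are bounded by $s^C$.*

Given $\varepsilon\in(0,1)$, take $\eta=\varepsilon/10$. Our test rejects $H_0$ when
$$U:=\sum_{k\ne l}h_0(x_k,x_l)>(2+\varepsilon)ps. \tag{1}$$
An auxiliary rule handles alternatives far from the null. With $C_*=C_*(\varepsilon,\kappa)$ a large constant and $r_{kl}$ the cosine between $x_k$ and $x_l$, the test also rejects when
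$$\begin{aligned}&\|nW/\operatorname{tr}W-I\|_F^2>n^3/(4p)&&\text{if } n<s^{4C_*},\\ &\frac1{p(p-1)}\sum_{k\ne l}\cos(\sqrt n\,r_{kl})<e^{-1/2}-\frac{s^{-C_*}}{10}&&\text{if } n\ge s^{4C_*}.\end{aligned}\tag{2}$$

### 2.2. Error control and optimality of power

For a test $\mathcal T$ with values in $[0,1]$, let
$$\mathcal R(\mathcal T,t)=\sup_{H_0}\mathbb E\,\mathcal T+\sup_{d(\Psi)^2\ge t}\mathbb E(1-\mathcal T).$$
Both suprema range over all $\boldsymbol\mu$ and all $\Sigma\in\mathcal S(s)$. The second also ranges over correlation matrices $\Psi_0$ with eigenvalues in $[\kappa^{-1},\kappa]$.

**Theorem 2.3.** *Assume (C3), fix $\varepsilon\in(0,1)$, and put*
$$t_*=\frac\pi2\,\frac{ns}{p\log s}.$$

*(i) The test (1)–(2) satisfies $\mathcal R(\mathcal T,(1+\varepsilon)t_*)\to0$.*

*(ii) $\inf_{\mathcal T}\mathcal R(\mathcal T,(1-\varepsilon)t_*)\to1$.*

The boundary can be reached by matrices whose off-diagonal entries all have order $\{s/(np\log s)\}^{1/2}$. This is far below the level $\sqrt{\log n/p}$ needed by a test based on the largest entry.

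The theorem also shows where sparsity stops helping. Suppose $\log n=o(\log p)$. Under (C1) alone, the first statistic in (2), with a suitable threshold, detects $d(\Psi)^2\gg n^2/p$; see (11). If $s\ge cn\log n$, then part (ii), applied to smaller sparsity levels, shows that no separation of order $o(n^2/p)$ is detectable.

## 3. Estimation of $A_p$ and $\|\Sigma\|_F^2$ from correlated samples

Whiten the rows by $\hat x_k=(W/p)^{-1/2}x_k$ and define
$$\hat A=-\frac{2}{pf''(0)}\sum_{k\ne l}h_2(\hat x_k,\hat x_l).$$
This depends on the data only through the numbers $x_k'W^{-1}x_l$. Its law is therefore the same for every positive definite $\Psi$.

Let $\mathcal S_1(s)$ consist of the matrices in $\mathcal S(s)$ with unit diagonal. For fixed $0<q<2$ and $C_0>0$, let $\mathcal W_q$ consist of the matrices that satisfy (C1) and $\max_k\sum_{l\ne k}|\sigma_{kl}|^q\le C_0$.

**Theorem 3.1.** *Let $n\to\infty$ and $\log n=o(\log p)$. The upper bounds below hold for all positive definite $\Psi_0$. The lower bounds hold even if the eigenvalues of $\Psi_0$ are restricted to $[\kappa^{-1},\kappa]$.*

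*(i) Assume (C3), fix $\varepsilon\in(0,1)$, and put $e_*=\frac\pi4\frac s{n\log s}$. With $\eta=\varepsilon/10$,*
$$\sup_{\mathcal S_1(s)}\mathbb P\big(|\hat A+2s/f''(0)-A_p|>(1+\varepsilon)e_*\big)\to0,$$
*while*
$$\liminf\ \inf_{\tilde A}\ \sup_{\mathcal S_1(s)}\mathbb P\big(|\tilde A-A_p|>(1-\varepsilon)e_*\big)\ge1/2.$$

*(ii) Over $\mathcal W_q$, the minimax rate in probability for $A_p$ is $(n\log n)^{-(1-q/2)}$. It is attained by $\hat A$ with tuning parameter $s=n^{q/2}$.*

*(iii) A uniformly consistent estimator of $A_p$ over $\mathcal S(s)$ exists if and only if $s=o(n\log n)$.*

The rate in (ii) does not involve $p$. By comparison, the bound for thresholding in Chen and Liu (2018, Theorem 2.1) is $(\log p/n)^{\min(1,2-q)/2}$, and it also assumes that $\Psi_0$ is weakly sparse. The next result answers the question in the remark following their Theorem 2.4.

**Corollary 3.2.** *Assume $p\ge cn$ and the eigenvalue and weak sparsity conditions (C1) and (C2) of Chen and Liu (2018). With no upper bound on $p$, there are estimators of $A_p$ and $\|\Sigma\|_F^2$ with relative error $o_{\mathbb P}(1/\log n)$ under both the null and the alternative. With this estimator of $A_p$, their max-type statistic retains its extreme value null limit.*

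## 4. Discussion

Sparsity allows the two kinds of correlation in a data matrix to be separated well beyond the range in which $\Sigma$ can be estimated. The size of a correlation that matters is $(n\log s)^{-1/2}$, rather than $(\log p/n)^{1/2}$. The least favorable $\Sigma$ has most of its nonzero correlations at this smaller scale.

Our results have limitations. They assume normality. The constant in Theorem 2.3 is proved for $s=p^{o(1)}$, and we expect it to change when $p$ is a fixed power of $s$. The analysis of $\hat A$ requires $p$ to exceed every fixed power of $n$. Finally, the function $K_*$ comes from an approximation argument, and the procedures are designed to attain an asymptotic limit. We make no claim about their performance at small sample sizes.

## Appendix A. Proofs of the upper bounds

The statistics in (1) and (2) and the estimator $\hat A$ are scale invariant, so we normalize $\operatorname{tr}\Sigma=p$ and $\operatorname{tr}\Psi=n$. Write $x_k=\sigma_{kk}^{1/2}\Psi^{1/2}z_k$. The $z_k$ are standard normal with joint covariance $R\otimes I$, where $R=(\rho_{kl})$ has eigenvalues in $[\kappa^{-2},\kappa^2]$. In particular, $\sum_l\rho_{kl}^2\le C$.

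### A.1. Proof of Proposition 2.2

Put $g_\ell(\theta)=\mathbb E_{\theta/\sqrt\ell}K_*(\zeta_1)$. If $\theta_\ell\to\theta$, then $\zeta_1\Rightarrow N(\theta,1)$. If $|\theta_\ell|\to\infty$, then $|\zeta_1|\to\infty$ in probability. Since $K_*$ is continuous and vanishes at infinity, $g_\ell\to g$ uniformly and $\mathbb E_0w_1^2\to\|g\|_{\mathcal F}^2$.

Differentiating the likelihood shows that $g_\ell'''$ is bounded on compact sets, so the convergence also holds locally in $C^2$. Hence the even function $\bar g(\rho)=\mathbb E_\rho w_1$ eventually satisfies
$$|\bar g|\le1,\qquad 1-\bar g(\rho)\le C\ell\rho^2,\qquad \bar g''(0)=(1+o(1))\,\ell g''(0).$$
Independence of the blocks gives $f=1-T_m(\bar g)$. Part (a) follows from $|T_m|\le1$ and $|T_m'|\le T_m'(1)=m^2$ on $[-1,1]$, together with Lemma 2.1.

By Jensen's inequality, it suffices to prove (b) for $\tilde h_\iota$. We have $\sum_j|t_j|\le(1+\sqrt2)^m$. The mixed derivative of each product has $O(m^2)$ terms, and each term has at most two differentiated factors. These factors have bounded moments under every $\mathbb P_\rho$, because
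$$|\nabla_x\zeta_i|\le\frac{\sqrt\ell}{|x^{(i)}|},\qquad \|\nabla_x\nabla_y\zeta_i\|_F\le\frac{C\ell}{|x^{(i)}||y^{(i)}|},$$
where $x^{(i)},y^{(i)}$ are the blocks. Under $\mathbb P_0$, independence bounds the $L^2$ norm by $Cm^2(3\|g\|_{\mathcal F})^m\le Cm^2(3/4)^ms\le s^{1-c}$. Under $\mathbb P_\rho$, boundedness of the $w_i$ gives $C^m\le s^C$.

For (c), a derivative of $\zeta_i$ of orders $(j,j')$ is at most $C\sqrt\ell\,|x^{(i)}|^{-j}|y^{(i)}|^{-j'}$. When $|x|=\sqrt n$ and $O$ is Haar distributed, both $\sqrt\ell/|(Ox)^{(i)}|$ and the coordinates of $Ox$ have bounded moments of every fixed order. We may therefore differentiate under the Haar integral, which gives the bound $s^C$. ∎

### A.2. Expansion of the statistic

Call a kernel *degenerate* if integrating either argument against $N(0,I)$ gives zero. Since $f(0)=0$, rotation invariance and homogeneity show that $h_\iota$ is degenerate. It remains so after multiplication by functions of $|x|$ and $|y|$.

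For traceless symmetric $D$, the Funk–Hecke formula gives
$$\mathbb E_y[h_2(x,y)\,y'Dy]=\beta\,x'Dx,\qquad \mathbb E_y[h_0(x,y)\,y'Dy]=\beta(n+2)\frac{x'Dx}{|x|^2},\tag{3}$$
where
$$\beta=\frac{f''(0)}{(n-1)(n+2)}.$$
To identify $\beta$, note that either identity gives $\mathbb E_0[h_\iota\,x'Dx\,y'Dy]=2\beta\|D\|_F^2$. Differentiating the bivariate normal likelihood twice and using degeneracy gives $f''(0)=\mathbb E_0[h_\iota\langle(xx')^\circ,(yy')^\circ\rangle]$. Now sum over an orthonormal basis of the traceless symmetric matrices, a space of dimension $(n-1)(n+2)/2$.

Put $a_k=\sigma_{kk}^{\iota/2}$, so that $\sum a_k=p$, and define
$$U_\iota(A)=\sum_{k\ne l}a_ka_lh_\iota(Az_k,Az_l),\qquad W_2=\sum_k a_kz_kz_k',\qquad W_0=(n+2)\sum_k\frac{z_kz_k'}{|z_k|^2}.$$

**Lemma A.1.** *Assume (C1), $s\to\infty$ and $s\le n^2$. If either (C2)–(C3) hold or $\log n=o(\log p)$, then*
$$U_\iota(I)=\sum_{k\ne l}a_ka_lf(\rho_{kl})+O_{\mathbb P}(ps^{1-c}).\tag{4}$$
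*If $\log n=o(\log p)$, then uniformly over symmetric $D$ with $\|D\|_F\le n^2/\sqrt p$,*
$$U_\iota(I+D)=U_\iota(I)+2\beta p\langle D^\circ,W_\iota\rangle+2\beta p^2\|D^\circ\|_F^2+O_{\mathbb P}(n^C\sqrt p).\tag{5}$$

*Proof.* Let $\varphi$ be a symmetric kernel and $S_\varphi=\sum_{k\ne l}a_ka_l\varphi(z_k,z_l)$. Apply the Gaussian Poincaré inequality to $S_\varphi$. Then apply it to $\nabla_{z_k}S_\varphi$ conditionally on $z_k$, noting that conditioning only reduces the covariance. This gives
$$\operatorname{Var}S_\varphi\le C\sum_k\Big(\sum_{l\ne k}\big\|\mathbb E[\nabla_x\varphi(z_k,z_l)\mid z_k]\big\|_2\Big)^2+C\sum_{k\ne l}\mathbb E\|\nabla_x\nabla_y\varphi(z_k,z_l)\|_F^2.\tag{6}$$
If $\varphi$ is degenerate, the conditional mean vanishes whenever $\rho_{kl}=0$. Under (C2), Proposition 2.2(b) then gives $\operatorname{Var}U_\iota(I)\le Cp^2s^{2-2c}+ps^C$. This proves (4) under (C2)–(C3).

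Now let $\log n=o(\log p)$. Call $\varphi$ *tame* if it is even in each argument and its derivatives up to a large fixed order are bounded by $n^C(|x|+|y|+|x|^{-1}+|y|^{-1})^C$. By Proposition 2.2(c), $h_\iota$ is tame. So are the Taylor coefficients in $D$ of $h_\iota((I+D)x,(I+D)y)$, and their Hoeffding projections.

For tame $\varphi$, consider $\mathbb E_\rho\varphi$, $\mathbb E_\rho[\nabla_x\varphi\mid x]$ and $\mathbb E_\rho\|\nabla_x\nabla_y\varphi\|_F^2$. Writing $y=\rho x+\sqrt{1-\rho^2}\,\tilde y$ shows that each is even in $\rho$ and differs from its value at zero by at most $n^C\rho^2$, in $L^2$ for the second quantity. Use Taylor's formula for $|\rho|\le1/2$ and the moment bounds otherwise. Since $\sum_l\rho_{kl}^2\le C$, every tame degenerate $\varphi$ satisfies
$$|\mathbb ES_\varphi|\le n^Cp,\qquad \operatorname{Var}S_\varphi\le Cp^2\,\mathbb E_0\|\nabla_x\nabla_y\varphi\|_F^2+n^Cp.$$
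This proves (4) in the second case. For a general tame kernel with Hoeffding projections $\varphi_0$ and $\varphi_1$, it gives
$$S_\varphi=p^2\varphi_0+2p\sum_ka_k\varphi_1(z_k)+O_{\mathbb P}(n^Cp),\tag{7}$$
and $\sum_ka_k\varphi_1(z_k)=O_{\mathbb P}(n^C\sqrt p)$ by the Poincaré inequality.

Expand $U_\iota(I+D)$ to second order in $D$. The remainder is $O_{\mathbb P}(n^Cp^2\|D\|_F^3)$. Apply (7) to each of the $O(n^4)$ coefficients. The score of $N(0,(I+tD)^2)$ at $t=0$ is $y'Dy-\operatorname{tr}D$. By degeneracy, the linear term therefore has mean zero and first projection $\mathbb E_y[h_\iota\,y'D^\circ y]$. The quadratic term has mean $\mathbb E_0[h_\iota\,x'D^\circ x\,y'D^\circ y]$. Substituting (3) gives (5). ∎

### A.3. Proof of the upper bounds in Theorem 3.1

By invariance take $\Psi=I$, so that $W=W_2$. Put $\Delta=W/p-I$. Then $\mathbb E\|\Delta\|_F^2\le Cn^2/p$, and $(W/p)^{-1/2}=I-\Delta/2+O(\|\Delta\|_F^2)$. By (5),
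$$\sum_{k\ne l}h_2(\hat x_k,\hat x_l)=U_2(I)-\tfrac\beta2\|W^\circ\|_F^2+O_{\mathbb P}(n^C\sqrt p).$$
Diagonalizing $\Sigma$ gives $\mathbb E\|W^\circ\|_F^2=(n-1)(n+2)pA_p$. The Poincaré inequality gives
$$\operatorname{Var}\|W^\circ\|_F^2\le C\,\mathbb E\big[\|W\|\,\|W^\circ\|_F^2\big]\le Cn^2p^2.$$
Together with (4), these yield
$$A_p-\hat A=\frac2{pf''(0)}\sum_{k\ne l}\sigma_{kk}\sigma_{ll}f(\rho_{kl})+O_{\mathbb P}\Big(\frac{s^{1-c}}n\Big).\tag{8}$$

Over $\mathcal S_1(s)$, the first term lies in $[0,4s/f''(0)]$. Proposition 2.2(a) now gives the upper bound in (i). Over $\mathcal S(s)$, the first term is $O(s/(n\log s))$. This gives consistency in (iii), after replacing $s$ by $s\vee\log n$.

In general, the first term is at most
$$\frac Cp\sum_{k\ne l}\min\Big(\rho_{kl}^2,\frac1{n\log s}\Big).$$
Over $\mathcal W_q$ this is $O((n\log s)^{-(1-q/2)})$. Taking $s=n^{q/2}$ gives the upper bound in (ii). ∎

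### A.4. Proof of Corollary 3.2

If $\log p\le(\log n)^2$, use the thresholding estimators. Theorem 2.1 of Chen and Liu applies, with the rate quoted in Section 3.

Otherwise use $\hat A$ from Theorem 3.1(ii), and estimate $\|\Sigma\|_F^2$ by $\hat A(\operatorname{tr}W/n)^2/p$. In the original scale, the eigenvalue bound on $\Psi_0$ gives $\operatorname{tr}\Psi=n+O(1)$. Hence $\operatorname{tr}W/(n\operatorname{tr}\Sigma)=1+O_{\mathbb P}(1/n)$.

In both cases the relative errors are $o_{\mathbb P}(1/\log n)$. Proposition 2.3 of Chen and Liu gives the extreme value limit for their statistic computed with the true $A_p$, under only $p\ge cn$ and the eigenvalue condition. That statistic is $O_{\mathbb P}(\log n)$ under the null, so substituting the estimator changes it by $o_{\mathbb P}(1)$. ∎

### A.5. Proof of Theorem 2.3(i)

Under the null, (4) gives $U\le2ps+o_{\mathbb P}(ps)$, so (1) rejects with probability tending to zero.

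Under the alternative, put $M=\Psi-I$ and $b=\|M\|_F^2/n$. Then $\operatorname{tr}M=0$ and $b\ge(1+\varepsilon)\pi s/(2p\log s)$. We show that either (2) rejects with probability tending to one, or
$$U=U_0(I)+(1+o_{\mathbb P}(1))\frac{f''(0)}{2n}p^2b+o_{\mathbb P}(ps).\tag{9}$$
This suffices. Indeed, $U_0(I)\ge-o_{\mathbb P}(ps)$ by (4), and
$$\frac{f''(0)}{2n}p^2b\ge(1+\varepsilon)(2-\pi\eta/2)\,ps>(2+3\varepsilon/2)\,ps.\tag{10}$$

**Case 1: $n<s^{4C_*}$.** Here $\log n=o(\log p)$. We have $\mathbb E\|W/p-\Psi\|_F^2\le Cn^2/p$ and $\operatorname{tr}W/(np)=1+O_{\mathbb P}(p^{-1/2})$. Thus
$$\|nW/\operatorname{tr}W-\Psi\|_F=O_{\mathbb P}(n/\sqrt p).\tag{11}$$
So (2) has vanishing size and detects $nb>n^3/p$.

Otherwise apply (5) with $D=\Psi^{1/2}-I$, for which $\|D^\circ\|_F^2\sim nb/4$. The variable $\langle D^\circ,W_0\rangle$ is centered, with variance $O(pnb)$ by the Poincaré inequality. Since $pnb\to\infty$, the linear term in (5) is negligible compared with the quadratic term. This proves (9).

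**Case 2: $n\ge s^{4C_*}$.** For independent $x,y\sim N(0,\Psi)$, we have $\mathbb E|\sqrt n\,r-x'y/\sqrt n|=O(n^{-1/2})$ and
$$\mathbb E\cos(x'y/\sqrt n)=\det(I+\Psi^2/n)^{-1/2}=e^{-(1+b)/2}+O(1/n).$$
By (C2), the cosine average in (2) therefore equals $e^{-(1+b)/2}+O_{\mathbb P}(n^{-1/2}+\sqrt{s/p})$. So (2) has vanishing size and detects $b>s^{-C_*}$.

Now assume $b\le s^{-C_*}$. The constants $C$ below do not depend on $C_*$, which we choose much larger than all of them.

By Proposition 2.2(c), the derivatives of $K_0$ at $\sqrt n\,r$ are bounded by $s^C$ when $|r|\le1-\kappa^{-2}/2$. In the calculations below, the complementary event has probability at most $e^{-cn}$. On it, the first and second derivatives along $I+tM$ are bounded by $n^C\sqrt b$ and $n^Cb$ respectively, up to factors with bounded moments. Its contribution is thus absorbed in the stated bounds.

Put $\varphi(x,y)=h_0(\Psi^{1/2}x,\Psi^{1/2}y)-h_0(x,y)$. Along the path $I+tM$, the derivative of $\sqrt n\,r$ has $L^4$ norm $O(\sqrt b)$. This is because $x'Mx$, $y'My$ and $x'My$ are centered, with moments of order $\sqrt{nb}$. Hence
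$$\|\varphi\|_{L^2(\mathbb P_\rho)}\le s^C\sqrt b\qquad(|\rho|\le1-\kappa^{-2}).$$

Write $\varphi=\varphi_0+\varphi_1(x)+\varphi_1(y)+\varphi_2$, with $\varphi_2$ degenerate. In $\mathbb ES_{\varphi_2}^2$, a term vanishes unless each of its four indices equals or is correlated with another. There are $O(p^2s^3)$ such terms. Therefore $\|S_{\varphi_2}\|_2\le ps^C\sqrt b=o(ps)$.

It remains to evaluate $\varphi_0$ and $\varphi_1$. Let $x\sim N(0,\Psi)$ and $u=x/|x|$. Define $\Phi_t=\mathbb E[h_0(x,y)\mid x]$ for an independent $y\sim N(0,I+tM)$. Then $\Phi_1$ has the law of $\varphi_0+\varphi_1$. By degeneracy and (3),
$$\Phi_0=0,\qquad \Phi_0'=\frac{f''(0)}{2(n-1)}\,u'Mu.$$

The heat equation gives $\Phi_t''=\frac14\mathbb E[\langle M,\nabla_y^2\rangle^2h_0\mid x]$. As a function of $y$, the kernel depends only on $u'y$ and $|y|^2/n$. Its partial derivatives in these two variables have moments bounded by $s^C$. By the chain rule and $\operatorname{tr}M=0$, they are multiplied by terms of the forms
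$$(v_1'Mv_2)(v_3'Mv_4),\qquad v_1'M^2v_2/n,\qquad \operatorname{tr}M^2/n^2,\qquad v_j\in\{u,\ y/n\}.$$
Gaussian moment bounds give $v_1'Mv_2=O(b+\sqrt{b/n})$ and $v_1'M^2v_2=O(b)$ in every fixed $L^j$. Consequently $\|\Phi_t''\|_2\le s^C(b^2+b/n)$.

Similarly, for $x\sim N(0,I+tM)$,
$$\frac d{dt}\mathbb E\frac{x'Mx}{|x|^2}=\mathbb E\Big[\frac{\operatorname{tr}M^2}{|x|^2}-\frac{4x'M^2x}{|x|^4}+\frac{4(x'Mx)^2}{|x|^6}\Big]=b\,(1+O(1/n)).$$
It follows that
$$\varphi_0=(1+o(1))\frac{f''(0)\,b}{2n},\qquad \|\varphi_1\|_2\le s^C\big(b+\sqrt{b/n}\big).$$
By (C2), $p\sum_k\varphi_1(z_k)=O_{\mathbb P}(p^{3/2}s^{1/2}\|\varphi_1\|_2)$. This is $o_{\mathbb P}(p^2b)$, because $pb\ge1$. This proves (9). ∎

## Appendix B. Proofs of the lower bounds

We construct two priors whose mixtures are asymptotically indistinguishable. Until Section B.4, the data matrix has $n$ columns and mean zero. The starting point is the dual of Lemma 2.1.

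**Lemma B.1.** *For every $\eta>0$ there are $C_1,\delta>0$ with the following property. For all large $L$, some symmetric signed measure $\nu_*$ on $[-C_1\sqrt L,C_1\sqrt L]$ satisfies*
$$\int(1+\delta^2L\theta^2)^3\,d|\nu_*|\le\Big(\frac8\pi+\eta\Big)L,\qquad \sum_{j\ge0}\frac1{j!}\Big(\int\theta^jd\nu_*-2\cdot1_{\{j=2\}}\Big)^2\le CL^2e^{-2L}.$$

### B.1. The priors

Assume (C3) and fix a small $\eta>0$. Put $L=(1+\eta)\log s$ and $N=(1+\eta)n$. Let $\nu$ be the image, under $\theta\mapsto\rho=\theta/\sqrt N$, of the measure
$$\frac{2(1-4\eta)s}{(8/\pi+\eta)L}\,\nu_*.$$
Its support lies in $|\rho|\le\rho_*:=C_1\sqrt{L/N}$. Its total signed mass is $o(1)$, so each of its Jordan parts $\nu_\pm$ has mass at most $(1-3\eta)s$.

Write $m_j=\int\rho^jd\nu$ and $\alpha=m_2$. By Lemma B.1,
$$\alpha=\Big(\frac\pi2-O(\eta)\Big)\frac s{n\log s},\qquad m_1=0,\qquad \sum_{j\ge3}\frac{N^jm_j^2}{j!}\le Cs^{-2\eta}.\tag{12}$$

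We group the correlations by size. Let $\rho_0=C_2/\sqrt{NL}$ with $C_2\ge1$, and set
$$I_0=\{|\rho|\le\rho_0\},\qquad I_i=\{2^{i-1}\rho_0<|\rho|\le2^i\rho_0\}\quad(1\le i\le\lceil\log_2(C_1L)\rceil).$$
Put $\lambda_0=(1-3\eta)s$ and $\lambda_i=\eta s16^{-i}$. If $C_2$ is large, the weighted bound in Lemma B.1 gives $\nu_\pm(I_i)\le\lambda_i$. With $\Lambda_i=\lceil(1+\eta)\lambda_i\rceil$, we eventually have $\lambda_i\ge\sqrt s$ and $\sum_i\Lambda_i\le s$.

For $t\in[0,1]$, let $\nu^t=(1-t)\nu_++t\nu_-$. Independently for each $i$, build a *layer* as follows.

1. Draw an Erdős–Rényi graph on $\{1,\dots,p\}$ with edge probability $\lambda_i/(p+\lambda_i)$.
2. Give its edges independent weights with law $\lambda_i^{-1}\nu^t|_{I_i}$, placing the remaining probability at zero.
3. Delete all edges incident to vertices of degree greater than $\Lambda_i$.

Let $\Theta_t$ be the sum of the weighted adjacency matrices of the layers.

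**Lemma B.2.** *Each row of $\Theta_t$ has at most $s$ nonzero entries. For fixed $0<q\le2$, the $q$th powers of their absolute values sum to at most $Cs\rho_0^q$. Uniformly in $t$,*
$$\mathbb P(\|\Theta_t\|>C\sqrt s\,\rho_0)\le p^{-2},\qquad \frac{\|\Theta_t\|_F^2}p=\int\rho^2d\nu^t+o_{\mathbb P}(1/n).$$
*Moreover, $\sqrt s\,\rho_0\to0$.*

*Proof.* The row bounds follow by summing over the layers, and the last claim follows from (C3).

By Chernoff's inequality, a given vertex has degree at least $\Lambda_i$ with probability at most $e^{-c\sqrt s}$. Let $J$ count the vertices of degree greater than $\Lambda_i$. Each edge affects only two degrees, so Finner's (1992) Hölder inequality gives $\mathbb Ee^J\le\exp(4pe^{-c\sqrt s})$. Thus $J\le10p/\lambda_i$ with probability at least $1-e^{-9p/s}$.

We use Theorem 2.1 of Le, Levina and Vershynin (2017). It states that for an Erdős–Rényi graph with edge probability $\lambda/p$, the following holds with probability at least $1-p^{-3}$. Deleting edges incident to any set of at most $10p/\lambda$ vertices gives an adjacency matrix $A'$ with $\|A'-\mathbb EA\|\le C(\sqrt\lambda+\sqrt{\lambda'})$. Here $A$ is the original adjacency matrix and $\lambda'$ is the largest remaining degree.

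Give the edges of layer $i$ independent random signs. Apply this theorem to the positive and negative subgraphs, which have the same expectation. The signed adjacency matrix after deletion then has norm at most $C\sqrt{\lambda_i}$, except with probability $O(p^{-3})$.

The actual weights are symmetric and bounded by $2^i\rho_0$. By the contraction principle (Ledoux and Talagrand, 1991, Theorem 4.4), the weighted layer has norm at most $C2^i\rho_0\sqrt{\lambda_i}$, with at most twice that failure probability. Summing over $i$ proves the spectral bound.

Before deletion, $2/p$ times the sum of squared edge weights has mean $\int\rho^2d\nu^t+O(s^2\rho_*^2/p)$ and variance $O(s\rho_*^4/p)$. Deletions and pairs shared between layers change it by $O(s\rho_*^2e^{-c\sqrt s}+s^2\rho_*^2/p)$ in $L^1$. Since $\rho_*^2=O(L/n)$, the Frobenius bound follows. ∎

Let $G_t$ be an independent centered symmetric Gaussian $n\times n$ matrix, with independent entries on and above the diagonal. The off-diagonal variances are $t\alpha/p$. The diagonal variances are $2t\alpha/p$ if $s>n^{1/4}$, and zero otherwise. Since $\alpha\le s/n$, the usual net argument gives
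$$\mathbb P(\|G_t\|>p^{-1/3})\le e^{-np^{1/4}}.\tag{13}$$

**Proposition B.3.** *Consider the mixtures of centered normal laws with covariances*
$$(I+\Theta_0)\otimes I\qquad\text{and}\qquad(I+\Theta_1)\otimes(I+G_1),$$
*with the priors conditioned on the norm bounds in Lemma B.2 and (13). Their total variation distance tends to zero.*

### B.2. Two identities

Let $\phi_V$ be the centered normal density with covariance $V$, and put $\gamma=(1+\eta)^{1/4}$. For a power series $P=\sum_{\mathbf j}c_{\mathbf j}\xi^{\mathbf j}$ in $\xi_1,\dots,\xi_p\in\mathbb R^n$, define the Hilbert norm
$$\|P\|_\gamma^2=\sum_{\mathbf j}\gamma^{|\mathbf j|}\,\mathbf j!\,c_{\mathbf j}^2.$$
Orthogonality of Hermite polynomials and the Cauchy–Schwarz inequality give
$$\|P(\partial)\phi_V\|_1\le\|P\|_\gamma\qquad\text{whenever }\|V^{-1}\|\le\gamma.\tag{14}$$

For a pair $e=\{k,l\}$, put $Q_e=\xi_k'\xi_l$. Adding $\rho B$ to the $(k,l)$ and $(l,k)$ blocks of $V$, for symmetric $B$, applies the operator with symbol $e^{\rho\xi_k'B\xi_l}$ to $\phi_V$. This is seen by taking Fourier transforms. The associated inner products are
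$$\langle e^{\rho\xi_k'B\xi_l},e^{\tilde\rho\xi_k'\tilde B\xi_l}\rangle_\gamma=\det(I-\gamma^2\rho\tilde\rho B\tilde B)^{-1}.\tag{15}$$
In particular, $\|Q_e^j/j!\|_\gamma^2=\gamma^{2j}\binom{n+j-1}j$, and $\|e^{\rho Q_e}\|_\gamma\le s^C$ for $|\rho|\le\rho_*$. Nonconstant terms belonging to different pairs are orthogonal.

The second identity describes a change in the law of the edge marks. Suppose that the edges in layer $i$ carry independent marks with law $\pi_i^t$, affine in $t$. Let $\Phi$ be a function of the retained marked edges. Call a pair *free* in layer $i$ if it is not an edge there and both endpoints have degree less than $\Lambda_i$. Then
$$\frac d{dt}\mathbb E\Phi=\frac1p\,\mathbb E\sum_i\lambda_i\sum_{e\text{ free in }i}\int\Phi(\text{$e$ added with mark }\omega)\,\dot\pi_i(d\omega).\tag{16}$$
To see this, differentiate one mark at a time and use that the odds of an edge being present are $\lambda_i/p$. An added edge that is not free is deleted, so its mark is irrelevant. It contributes zero because $\dot\pi_i$ has total mass zero. Adding a free edge changes no other deletion.

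### B.3. Proof of Proposition B.3

**Step 1: exchanging the two kinds of correlation.** Put
$$V_t=I_p\otimes(I+G_t)+\Theta_t\otimes I_n.$$
Fix a small $\delta_0>0$. Let $\chi$ be a smooth cutoff, equal to one on $\|G\|\le\delta_0$ and zero on $\|G\|\ge2\delta_0$, whose first two derivatives are bounded by a power of $n$. Define
$$F_t=\mathbb E\big[\chi(G_t)\,1_{\{\|\Theta_t\|\le2\delta_0\}}\,\phi_{V_t}\big].$$
If $\delta_0$ is small enough, (14) applies to every covariance below.

We differentiate $F_t$ using the heat equation for $G_t$ and (16) for $\Theta_t$. By (13), the event $\|G_t\|>\delta_0$ contributes $o(1)$ in $L^1$, since all terms are bounded by a power of $np$. The event $\|\Theta_t\|>\delta_0$ contributes $O(ps\cdot p^{-2})=o(1)$. Outside these events, the cutoffs equal one even after an edge is added.

The derivative due to $G_t$ has symbol
$$\frac\alpha{2p}\sum_eQ_e^2+\frac\alpha{4p}\sum_k|\xi_k|^4-1_{\{s\le n^{1/4}\}}\frac\alpha{4p}\sum_{a=1}^n\Big(\sum_k\xi_{ka}^2\Big)^2.\tag{17}$$
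The last two terms have norms $O(\alpha n/\sqrt p)$ and $O(\alpha\sqrt n)1_{\{s\le n^{1/4}\}}$. Both tend to zero.

The derivative due to $\Theta_t$ has symbol
$$-\frac1p\sum_i\sum_{e\text{ free in }i}\int_{I_i}(e^{\rho Q_e}-1)\,d\nu(\rho).$$
Extend the inner sum to all pairs. By orthogonality, the expected squared norm of the error is at most $s^C(s/p+e^{-c\sqrt s})=o(1)$. The extended symbol is
$$-\frac1p\sum_e\sum_{j\ge2}\frac{m_jQ_e^j}{j!}.$$
Its $j=2$ term cancels the first term of (17). The rest has squared norm at most
$$\sum_{j\ge3}\gamma^{2j}\binom{n+j-1}jm_j^2.$$

For $j\le\eta n/3$, the coefficient of $m_j^2$ is at most $N^j/j!$. These terms sum to $o(1)$ by (12). For larger $j$, the coefficient is at most $C^j$ and $|m_j|\le2s\rho_*^j$. These terms also sum to $o(1)$, because $\rho_*\to0$ and $s\le n^2$. By (14), $\|F_1-F_0\|_1\to0$.

**Step 2: restoring the Kronecker structure.** Fix $G=G_1$ with $\|G\|\le p^{-1/3}$, and draw the weights of $\Theta_1$. Let an edge of weight $\rho$ contribute the block $\rho(I+G)$ with probability $t$, and $\rho I$ otherwise. This interpolates between $V_1$ and $(I+\Theta_1)\otimes(I+G)$.

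Every intermediate covariance is within $s\rho_*\|G\|=o(1)$ of $V_1$. We can therefore use the same cutoff on $\Theta_1$. By (16), the derivative has symbol
$$\frac1p\sum_i\sum_{e=\{k,l\}\text{ free in }i}\int_{I_i}\big(e^{\rho\xi_k'(I+G)\xi_l}-e^{\rho Q_e}\big)\,d\nu_-(\rho).$$
By (15) and $n\rho_*^2=O(\log s)$, each integrand has squared norm at most $s^C\|G\|$. By orthogonality, the whole symbol has squared norm at most $s^Cp^{-1/3}=o(1)$. Apply (14), integrate over $t$, and average over $G$. Combined with Step 1, this proves the proposition. ∎

### B.4. Proof of Theorem 2.3(ii) and the lower bounds in Theorem 3.1

Apply the construction with $n+1$ columns. To obtain a unit diagonal, set
$$\Psi_0=I+G_1+a\mathbf 1'+\mathbf 1a',\qquad a=-\tfrac12\operatorname{diag}(G_1).$$
Then $\Psi=I+H'G_1H$, so the law of $\mathbf XH$ is unaffected by $a$. If $s\le n^{1/4}$, then $a=0$. Otherwise $\log n=o(\log p)$, and $\|a\mathbf 1'\|=O_{\mathbb P}(n\sqrt{\alpha/p})=o_{\mathbb P}(1)$. Thus $\|\Psi_0-I\|=o_{\mathbb P}(1)$, and both priors lie in the required classes with probability tending to one.

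Under both priors take $\boldsymbol\mu\sim N(0,vI)$, and let $v\to\infty$ for fixed $n,p$. In total variation, the sample mean becomes independent of $\mathbf XH$, with the same law under both priors. Proposition B.3 therefore applies to the full data matrix.

The first prior is supported on $H_0$. Under the second, $\|G_1\|_F^2=(1+o_{\mathbb P}(1))n^2\alpha/p$. Removing the direction $\mathbf 1$ and the trace reduces this by $O_{\mathbb P}(n\alpha/p)$. Hence
$$d(\Psi)^2=(1+o_{\mathbb P}(1))\frac{n^2\alpha}p=(1-O(\eta)+o_{\mathbb P}(1))\,t_*.$$
Taking $\eta$ small proves Theorem 2.3(ii).

By Lemma B.2, $A_p=1+\|\Theta\|_F^2/p$ concentrates under the two priors at values that differ by $\alpha$, with error $o_{\mathbb P}(\alpha)$. Any estimator therefore errs by at least $(1-o(1))\alpha/2$, with probability at least $1/2-o(1)$, under one of the priors. By (12), this proves the lower bound in Theorem 3.1(i).

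For (ii), take $s=\lfloor c(n\log n)^{q/2}\rfloor$. If $c$ is small, Lemma B.2 places both priors in $\mathcal W_q$, and $\alpha\asymp(n\log n)^{-(1-q/2)}$.

For (iii), suppose that $s\ge cn\log n$ along a subsequence and that a uniformly consistent estimator exists. Its error is at most some $\varepsilon_n\to0$ with probability tending to one. This contradicts (i) at the smaller sparsity level $\lceil\max(\sqrt{\varepsilon_n},1/\log n)\,n\log n\rceil$. ∎

## Appendix C. Proofs of the technical lemmas

### C.1. Proof of Lemma 2.1

We first build a near-extremal function from parabolic cylinder functions, and then approximate it by combinations of Gaussians.

For $|\tau|<1$, let $e_\tau(\theta)=e^{\tau\theta^2/2}$. Then $\langle e_\tau,e_{\tau'}\rangle_{\mathcal F}=(1-\tau\overline{\tau'})^{-1/2}$. Put $v_t=(\cosh t)^{-1/2}e_{i\tanh t}$. Direct calculation gives
$$\langle v_t,v_u\rangle_{\mathcal F}=\cosh(t-u)^{-1/2},\qquad \partial_tv_t=\tfrac i2(\partial_\theta^2+\theta^2)v_t.$$
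For $\omega>0$, the function $Y_\omega(\theta)=\int_{\mathbb R}e^{i\omega t}v_t(\theta)\,dt$ is therefore real and even on $\mathbb R$, and it solves
$$Y_\omega''+(2\omega+\theta^2)Y_\omega=0.$$
By the beta integral and Stirling's formula,
$$J(\omega):=Y_\omega(0)=(2\pi)^{-1/2}\big|\Gamma(\tfrac14+\tfrac{i\omega}2)\big|^2=e^{-\pi\omega/2+O(\log\omega)}\qquad(\omega\to\infty).$$
The quantity $Y_\omega^2+Y_\omega'^2/(2\omega+\theta^2)$ has derivative $-2\theta Y_\omega'^2/(2\omega+\theta^2)^2$. Hence $\sup_{|\theta|\ge\delta}|Y_\omega(\theta)|<J(\omega)$ for every $\delta>0$.

Let $\chi\ge0$ be a fixed smooth bump function, translated to have support in $[\omega_0,\omega_0+1]$. Set
$$g_0=\frac{\int\chi(\omega)Y_\omega\,d\omega}{\int\chi J}.$$
Then $g_0(0)=1$, $\sup_{|\theta|\ge\delta}|g_0|<1$ for every $\delta>0$, and $-g_0''(0)\ge2\omega_0$. The function $g_0$ is an integrable superposition of the $v_t$, and Fourier inversion gives
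$$\|g_0\|_{\mathcal F}^2=\frac{2\pi\int\chi^2J}{(\int\chi J)^2}=e^{\pi\omega_0/2+O(\log\omega_0)}.$$
For large $\omega_0$, therefore, $-g_0''(0)>(8/\pi-\eta)\log(4\|g_0\|_{\mathcal F})$.

Put $w=\max(|g_0|,1/2)$ on $\mathbb R$. Let $\mathcal C$ be the set of finite real combinations of the $e_{-b}$, $0<b<1$, that are bounded in absolute value by $w$. We claim that $g_0$ lies in the $\mathcal F$-closure of $\mathcal C$.

If not, there is a continuous real linear functional $\mathcal L$ with $|\mathcal L|\le1$ on $\mathcal C$ and $\mathcal L(g_0)>1$. By the Hahn–Banach and Riesz theorems, some signed measure $\nu$ on $\mathbb R$ satisfies
$$\int w\,d|\nu|\le1,\qquad \mathcal L(e_\tau)=\int e_\tau\,d\nu\quad(-1<\tau<0).$$
Extend $\mathcal L$ complex linearly. Both sides of the last identity are holomorphic in the left half of the unit disc and continuous up to its open imaginary diameter. They therefore agree on that diameter. Integrating over $t$ gives $\mathcal L(g_0)=\int g_0\,d\nu\le1$, a contradiction.

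Choose $g_1\in\mathcal C$ close to $g_0$ in $\mathcal F$, and hence locally in $C^2$. On a fixed small interval about zero, $g_1$ is even, positive and strictly concave. Outside that interval, $|g_1|\le w<g_1(0)$. So $g=g_1/g_1(0)$ has the required properties. Finally,
$$e_{-b}(\theta)=(1-b)^{-1/2}\,\mathbb E\exp\Big\{-\frac{b(\theta+Z)^2}{2(1-b)}\Big\},$$
which supplies $K_*$. ∎

### C.2. Proof of Lemma B.1

We first prove a Bernstein-type inequality. Write $w(\theta)=(1+\delta^2L\theta^2)^3$. We claim that for suitable $C_1$ and $\delta$ and all large $L$, every $g\in\mathcal F$ with real coefficients satisfies
$$|g''(0)|\le\Big(\frac8\pi+\eta\Big)L\,\max\Big\{\sup_{|\theta|\le C_1\sqrt L}\frac{|g(\theta)|}{w(\theta)},\ e^{-L}\|g\|_{\mathcal F}\Big\},\tag{18}$$
where the supremum is over real $\theta$.

Suppose not. Then there is a sequence of violations with $C_1\to\infty$, $\delta\to0$ and $L\to\infty$, normalized so that the maximum equals one. In the upper half-plane, consider the subharmonic function
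$$v(z)=\frac1L\log\Big|\frac{g(\sqrt L\,z)}{(1-i\delta Lz)^6}\Big|.$$
It satisfies $v\le0$ on $[-C_1,C_1]$. Since $|g(\theta)|\le\|g\|_{\mathcal F}\,e^{|\theta|^2/2}$, it also satisfies $v(z)\le1+|z|^2/2$.

Put $a=\sqrt{8/\pi}$ and
$$\mathcal D=\{x+iy:\ y>0,\ y^2-x^2<a^2/2\},\qquad u(z)=\operatorname{Im}\int_0^z\sqrt{a^2+\zeta^2}\,d\zeta.$$
Because $\operatorname{Re}(a^2+z^2)\ge a^2/2$ on $\overline{\mathcal D}$, the function $u$ is harmonic there. It vanishes on the real axis.

On the hyperbola that bounds $\mathcal D$, we have $\sqrt{a^2+z^2}=i\bar z$, so $du=d(|z|^2/2)$ along it. At the vertex,
$$u(ia/\sqrt2)=\int_0^{a/\sqrt2}\sqrt{a^2-t^2}\,dt=\frac{\pi a^2}8+\frac{a^2}4=1+\frac{a^2}4.$$
Thus $u=1+|z|^2/2$ on the whole hyperbola. This is the step that determines the constant $8/\pi$.

On the boundary of $\mathcal D\cap\{|z|<C_1\}$, we now have $v-u\le0$, except on the circular arcs, where $v-u\le CC_1^2$. For an absolute constant $C'$, the harmonic function $C'-\operatorname{Re}(-iz)^{5/2}$ is at least $c(1+|z|^{5/2})$ on $\overline{\mathcal D}$. The maximum principle therefore gives $v-u\le CC_1^{-1/2}$ on the upper unit half-disc, which lies in $\mathcal D$.

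Since $v-u\le0$ on the diameter of that half-disc, a second application of the maximum principle gives
$$v(z)\le\big(a+C|z|+CC_1^{-1/2}\big)\operatorname{Im}z\qquad(|z|\le1/2,\ \operatorname{Im}z\ge0).$$
Set $z=\zeta/L$ and reflect across the real axis. The entire functions $\zeta\mapsto g(\zeta/\sqrt L)$ are then locally bounded. Every subsequential limit $F$ satisfies $|F(\zeta)|\le e^{a|\operatorname{Im}\zeta|}$. Bernstein's inequality (Boas, 1954, Chapter 11) gives $|F''(0)|\le a^2=8/\pi$. This contradicts $|g''(0)|/L>8/\pi+\eta$, and proves (18).

Apply the Hahn–Banach theorem to (18). It yields a signed measure $\nu_*$ on $[-C_1\sqrt L,C_1\sqrt L]$ and a functional $\mathcal L$ on $\mathcal F$ such that
$$g''(0)=\int g\,d\nu_*+\mathcal L(g),\qquad \int w\,d|\nu_*|+e^L\|\mathcal L\|\le(8/\pi+\eta)L.$$
Symmetrizing under $\theta\mapsto-\theta$ preserves both relations. Since $\|\mathcal L\|^2=\sum_j\mathcal L(\theta^j)^2/j!$, the lemma follows. ∎
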